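\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Open Problem}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}

\title{Tight Bounds for Graph Coloring without Shared Randomness\\
in the Distributed Sketching Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study vertex coloring in the distributed sketching model. Each of $n$ nodes
describes its neighborhood to a referee in one message of $L$ bits, and the
referee has to color the graph, whose maximum degree is at most $\Delta$. With
shared randomness, polylogarithmic messages suffice for $\Delta+1$ colors (Assadi,
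Chen, and Khanna, SODA 2019). Without it, Linial's algorithm gives
$\tilde O(\Delta^2)$ colors, and no nontrivial lower bound on the number of colors
was known.

We prove that every deterministic algorithm, and every private-coin algorithm that
succeeds with high probability, needs
$\Omega\big(\min\{\Delta^2/(L\log\Delta)^2,\ n/\log n\}\big)$ colors. So at
polylogarithmic message length, Linial's bound is optimal up to polylogarithmic
factors even though a referee sees all the messages. Moreover,
$(\Delta+1)$-coloring requires messages of $\tilde\Omega(\sqrt\Delta)$ bits, which
is $\tilde\Omega(\sqrt n)$ in the worst case. A matching algorithm shows that the
optimal number of colors with private coins is
$\tilde\Theta(\min\{n,\Delta+\Delta^2/L^2\})$.

The proof, like that of Robinson and Tan for $k$-edge connectivity,
considers the messages of one node in several roles at once. Giving $T$
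roles to each node multiplies the communication by $T$, but it allows us to test
each pair of nodes in $T^2$ different graphs. We apply this test to an input
distribution that we obtain from the algorithm by a fixed point argument.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In the distributed sketching model~\cite{BMN11}, the nodes of a graph are the
players. A node knows its own ID and the IDs of its neighbors, and it sends one
message, its \emph{sketch}, to a referee who has no other access to the graph. The
cost of an algorithm is the length of its longest sketch. Listing all neighbors
solves every problem, so the interest lies in sketches that are much shorter than
the degree. Starting with the connectivity algorithm of Ahn, Guha, and
McGregor~\cite{AGM12}, polylogarithmic sketches have been found for many problems.
These algorithms typically let all nodes read a common random string.

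Whether that string is needed is a basic question about the
model~\cite{BMRT14,HKT19,Ass22}. For connectivity, polynomial lower bounds for
deterministic algorithms were obtained recently~\cite{RT25,RT26}. In this paper we
answer the question for graph coloring.

\subsection{Randomized Sketches for Coloring}

The palette sparsification theorem of Assadi, Chen, and Khanna~\cite{ACK19} says
that if every node draws a list of $O(\log n)$ random colors from $[\Delta+1]$,
then with high probability the graph can be colored from these lists. An edge
matters only if the lists of its endpoints intersect, and each node has just
polylogarithmically many such edges. Sending them to the referee yields a
$(\Delta+1)$-coloring.

Shared randomness plays two parts here. It makes the lists independent of the
graph, and it lets a node compute the lists of its neighbors. Private coins provide
only the first property. Lists that are fixed in advance provide only the second.

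\subsection{Coloring without Shared Randomness?}\label{sec:without}

Linial's one-round algorithm~\cite{Lin92} lets each node choose its own color out
of $O(\Delta^2\log n)$ by looking at the IDs of its neighbors. This is a
deterministic sketching algorithm with messages of $O(\log n)$ bits. To our
knowledge, it was open whether polylogarithmic sketches can use substantially fewer
colors without shared randomness, and even whether they can reach $\Delta+1$. The
available lower bound arguments do not decide this, for the following reasons.

One-round algorithms \emph{without} a referee need $\Omega(\Delta^2)$
colors~\cite{KW06,HKMS16}. The proofs use that the color of a node is a function of
its own view. A referee, however, can combine many sketches and deduce facts that
no single node knows, as it does in~\cite{AGM12}.

For graph streams, Assadi, Chen, and Sun~\cite{ACS22} proved that deterministic
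single-pass semi-streaming algorithms cannot even achieve $\mathrm{poly}(\Delta)$
colors. Linial's algorithm shows that this is false in the sketching model, where a
node sees all of its edges together.

Finally, one can count information. In a random graph of degree $\Delta$, sketches
of $L$ bits can reveal only about an $L/\Delta$ fraction of the non-edges. This
gives a bound of about $\Delta/L$ colors, which is weaker than the trivial bound
$\Delta+1$.

\subsection{Our Contributions}

We show that the counting bound can be squared. An algorithm is
\emph{private-coin} if the nodes and the referee use mutually independent
randomness. Deterministic algorithms are a special case.

\begin{theorem}\label{thm:main}
Let $n>\Delta\ge2$ and $L\ge1$. Suppose that a private-coin algorithm with $L$-bit
sketches properly colors every $n$-node graph of maximum degree at most $\Delta$
with $c$ colors, with error probability at most $1/n$. Then
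\[
c=\Omega\left(\min\left\{\frac{\Delta^2}{L^2\log^2\Delta},\ \frac{n}{\log n}\right\}\right).
\]
For error probability $1/3$, the same holds with $\sqrt{n/\log n}$ in place of
$n/\log n$.
\end{theorem}

\begin{corollary}\label{cor:delta}
There is a constant $C$ such that, for $n\ge C\Delta\log\Delta$, every
deterministic algorithm for $(\Delta+1)$-coloring, and every private-coin algorithm
with error at most $1/n$, sends a sketch of $\Omega(\sqrt\Delta/\log\Delta)$ bits.
For a suitable $\Delta=\Theta(n/\log n)$, this is $\Omega(\sqrt n/\log^{3/2}n)$
bits. The same holds for $O(\Delta)$ colors, with $C$ depending on the hidden
constant.
\end{corollary}

Our proof has parallels with the work of Robinson and Tan~\cite{RT25} on $k$-edge
connectivity. They split the potential neighbors of a node at random and let the
node play three different roles. Each role partitions the neighborhoods according
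to the message sent, and the common refinement of the three partitions still has
few blocks. A player who knows the block can therefore simulate the node in any
role without knowing its edges. They combine this with the observation that an
index shared by two players stays hidden unless one of the two messages fixes it.
For coloring, we have to deal with three difficulties.

\begin{itemize}
\item \emph{No fixed input distribution is hard.} For any distribution, one can
hard-wire a good random string into the algorithm of~\cite{ACK19}. We therefore let
the probability of each edge depend on the algorithm, and we place edges on the
pairs that our simulation tends to recognize as non-edges. Since this changes the
behavior of the algorithm, we take a fixed point.

\item \emph{The referee may know more than any node.} We give every node $T$ roles,
for $T$ of order $\sqrt c$. This costs a factor $T$ in communication and lets us
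run the algorithm on $T^2$ graphs for each pair of nodes. If a pair is rarely
monochromatic in any of these runs, then we show that it has the structure of the
pairs in Linial's algorithm. Apart from an event of probability $1/T^2$, it is
monochromatic only if one endpoint \emph{owns} it. Ownership depends on the view of
that endpoint alone and has probability at most $1/T$.

\item \emph{Owning a $1/T$ fraction of the pairs seems to be enough for $T$
colors.} We gain a second factor of $T$ by counting paths. In a color class, many
nodes $w$ lie on a path in which $u$ owns $\{u,w\}$ and $w$ owns $\{w,v\}$, for the
same $u$ and $v$. The two steps are decided by different nodes, so a given $w$ has
this property with probability $O(1/T^2)$.
\end{itemize}

We complement the lower bound with a simple algorithm.

\begin{theorem}\label{thm:algo}
For every constant $\eps>0$ there is a constant $C$ such that, whenever
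$C\log n\le L\le\Delta\log n$, graphs of maximum degree at most $\Delta$ can be
colored from $L$-bit sketches
\begin{enumerate}
\item[(a)] with $(1+\eps)\Delta+O(\Delta^2\log^4n/L^2)$ colors, using private coins
and with error at most $1/n$;
\item[(b)] with $O(\Delta^2\log^2n/L)$ colors, deterministically.
\end{enumerate}
\end{theorem}

At least $\Delta+1$ colors are needed for a clique, and $n$ colors always suffice.
Hence, in this range of $L$, the optimal number of colors with private coins is
$\tilde\Theta(\min\{n,\Delta+\Delta^2/L^2\})$, where the tilde hides factors
polylogarithmic in $n$. For deterministic algorithms, the bounds match up to such
factors when $L$ is polylogarithmic. For larger $L$ we leave a gap of a factor
$\tilde O(L)$ in the deterministic case.

\subsection{Additional Related Work}

With shared randomness, spanning forest and connectivity have sketching complexity
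$\Theta(\log^3n)$~\cite{AGM12,NY19,Yu21}. With private coins, Holm, King, Thorup,
Zamir, and Zwick~\cite{HKT19} compute a spanning forest from sketches of
$O(\sqrt n\log n)$ bits. For deterministic connectivity, Robinson and
Tan~\cite{RT26} proved a lower bound of $\Omega(n^{1/3})$ bits, and Holm and
Lolck~\cite{HL26} gave an algorithm with $n/3+O(\log n)$ bits. Maximal matching and
maximal independent set need polynomial sketches even with shared
randomness~\cite{AKO20}. The lower bounds of \cite{NY19,Yu21,RT25,RT26} make one
side of the important edges so small that its messages carry little information.
Our proof has no small side and treats both endpoints of a pair alike.

Some ingredients of our proof have close relatives elsewhere. Placing new edges on
pairs that the algorithm believes to be non-edges is the strategy of the streaming
lower bounds in~\cite{ACS22,CGS22}, where it is applied step by step along the
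stream. Orienting pairs of nodes according to the choices of an algorithm is
standard in one-round lower bounds without a referee~\cite{KW06,HKMS16}. The gain
from $T$ to $T^2$ is the birthday effect that also governs private-coin
simultaneous protocols for equality~\cite{NS96,BK97}.

\subsection{Notation and Preliminaries}

Nodes are identified with their IDs, which form the set $[n]=\{1,\dots,n\}$. All
players know $n$ and $\Delta$. Logarithms are binary. The referee always outputs a
map $\chi$ from the nodes to $[c]$, and it errs if $\chi$ is not proper. We extend
the algorithm arbitrarily to nodes of degree larger than $\Delta$. A player has
only finitely many deterministic strategies, so we may assume that its coins take
finitely many values.

Besides standard facts on mutual information, Pinsker's inequality, Chernoff
bounds, Brouwer's fixed point theorem, and the max-flow min-cut theorem, we use two
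inequalities for product distributions.

\begin{lemma}[Finner~\cite{Fin92}]\label{lem:finner}
Let $f_1,\dots,f_m$ be nonnegative functions of independent random variables, such
that each variable is an argument of at most two of the functions. Then
$\E[\prod_if_i]\le\prod_i\E[f_i^2]^{1/2}$.
\end{lemma}

The second inequality says that an event of moderate probability is hardly affected
by a small random set of coordinates. It follows from Shearer's
inequality~\cite{CGFS86}, and we include the proof in Appendix~\ref{app:shearer}.

\begin{lemma}\label{lem:shearer}
Let $\omega$ be drawn from a finite product distribution, and let $F$ be an event
with $\Pr[F]>0$ that is determined by $\omega$. Let $J$ be a random set of
coordinates, independent of $\omega$, that contains each coordinate with
probability at most $\alpha$. Put $\Lambda=\Pr[F\mid J,\omega_J]/\Pr[F]$. Then
\[
\E\big[\log(1+\Lambda)\ \big|\ F\big]\le1+\alpha\log\frac1{\Pr[F]}.
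\]
\end{lemma}

\subsection{Roadmap}

Section~\ref{sec:graph} defines the input distributions, the roles, and the fixed
point. Section~\ref{sec:owners} shows that a pair which is rarely detected has
owners. Section~\ref{sec:classes} shows that no coloring algorithm can work if most
pairs are of this kind. Section~\ref{sec:simulation} uses a simulation to bound the
number of detected pairs, and Section~\ref{sec:combining} derives
Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} lists open problems.

\section{The Lower Bound Graphs}\label{sec:graph}

Given the number of colors $c\ge1$, define
\begin{equation}\label{eq:params}
T=\lceil128\sqrt c\,\rceil,\qquad \theta=\frac1T,\qquad
k=\lceil T^2\log T\rceil,\qquad \beta=\frac1{4\log T}.
\end{equation}
Note that $T^2\ge16384\,c$ and $k\le T^3$. Until Section~\ref{sec:combining}, we
consider a private-coin algorithm with $L$-bit sketches and $c$ colors on the node
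set $V=[k]$, and we make two assumptions that will turn out to be contradictory:
\begin{enumerate}
\item[(A1)] On every graph of maximum degree at most $\Delta$, the algorithm errs
with probability at most $1/(400T^2)$.
\item[(A2)] $\Delta\ge2\cdot10^7\cdot L\,T\log T$.
\end{enumerate}

A \emph{profile} $p$ assigns a number $p_e\in[0,1/2]$ to every pair $e$ of nodes,
such that $\sum_{e\ni v}p_e\le\Delta/6$ for every $v$. A node is \emph{full} if its
constraint is tight. The profiles form a compact convex set $\mathcal P$.

A \emph{run} for $p$ consists of the following independent coordinates: a bit $x_e$
for every pair $e$, which equals $1$ with probability $p_e$; the coins $r_v$ of
every node $v$; and the coins of the referee. A run determines the graph
$\{e:x_e=1\}$ and the output $\chi$. The \emph{view} of $v$ consists of $r_v$ and
the bits $x_e$ with $v\in e$. By a \emph{run with $x_e=b$} we mean a run in which
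this one coordinate is overwritten with $b$. This makes sense even if $p_e=0$.

\begin{lemma}\label{lem:error}
In a run, and also in a run with $x_e=1$, the coloring $\chi$ is improper with
probability at most $1/(200T^2)$.
\end{lemma}
\begin{proof}
If a node has degree larger than $\Delta$, then at least $\Delta$ of its random
bits equal $1$. The sum of these bits has mean at most $\Delta/6$, so this has
probability at most $2^{-\Delta}$ by a Chernoff bound. By (A2) we have
$k2^{-\Delta}\le1/(400T^2)$. Adding the error from (A1) gives the claim.
\end{proof}

We now generate many correlated runs at once. The \emph{split experiment} for $p$
has four steps.
\begin{enumerate}
\item[(S1)] Put each node into a set $K$ independently with probability $\beta$.
\item[(S2)] Sample the \emph{inner bits} $x_e$, for $e\subseteq K$, once.
\item[(S3)] For every $w\in K$, sample $T$ independent \emph{roles}. A role of $w$
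consists of coins $r_w$ and of the bits $x_e$ for all pairs $e$ that join $w$ to
$V\setminus K$.
\item[(S4)] For every pair $e=\{u,v\}\subseteq K$ with $u<v$ and every
$(i,j)\in[T]^2$, form a run, called \emph{cell $(i,j)$ of $e$}. It uses the inner
bits, role $i$ of $u$, role $j$ of $v$, and role $1$ of every other node of $K$.
All its remaining coordinates are sampled afresh.
\end{enumerate}
For every value of $K$, each single cell is distributed as a run for $p$.

\begin{definition}[Detected Pair]\label{def:detected}
A pair $e=\{u,v\}\subseteq K$ is \emph{detected} if $\chi(u)=\chi(v)$ in at least
one of its $T^2$ cells. Conditioned on $e\subseteq K$, let $q_e(p)$ be the
probability that $e$ is detected when the inner bit $x_e$ is overwritten with $0$.
Let $q'_e(p)$ be this probability when it is overwritten with $1$.
\end{definition}

An edge is detected only if the algorithm errs in some cell. By
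Lemma~\ref{lem:error} and a union bound,
\begin{equation}\label{eq:sound}
q'_e(p)\le\frac1{200}.
\end{equation}
The next lemma selects the hard distribution.

\begin{lemma}\label{lem:fixed}
There is a profile $p$ such that, for every pair $e$:
\begin{enumerate}
\item[(F1)] if $p_e>0$, then $q_e(p)\ge1/100$;
\item[(F2)] if $q_e(p)>1/100$, then $p_e=1/2$ or an endpoint of $e$ is full.
\end{enumerate}
\end{lemma}
\begin{proof}
Each $q_e$ is a polynomial in $p$. Let $g(p)$ be the vector with entries
$q_e(p)-1/100$, and let $\Pi$ be the Euclidean projection onto $\mathcal P$. The
map $p\mapsto\Pi(p+g(p))$ is continuous on $\mathcal P$, so it has a fixed point
$p$ by Brouwer's theorem. As $p$ is the point of $\mathcal P$ closest to $p+g(p)$,
we have $\langle g(p),p'-p\rangle\le0$ for all $p'\in\mathcal P$.

If $p_e>0$, we may obtain $p'$ by slightly decreasing $p_e$, which shows
$g_e(p)\ge0$. If $p_e<1/2$ and neither endpoint of $e$ is full, we may slightly
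increase $p_e$, which shows $g_e(p)\le0$.
\end{proof}

\section{Existence of Owners}\label{sec:owners}

Fix a profile $p$ and a pair $e=\{u,v\}$ with $u<v$. Throughout this section, all
runs have $x_e=0$. Let $y$ be the view of $u$ without the bit $x_e$, and let $z$ be
the view of $v$ without this bit. These are disjoint sets of coordinates, so $y$
and $z$ are independent.

\begin{definition}[Ownable Pair]\label{def:ownable}
The pair $e$ is \emph{ownable} if there are a set $A_{u,v}$ of values of $y$ and a
set $A_{v,u}$ of values of $z$ such that
\begin{enumerate}
\item[(i)] $\Pr[y\in A_{u,v}]\le\theta$ and $\Pr[z\in A_{v,u}]\le\theta$, and
\item[(ii)] $\Pr[\chi(u)=\chi(v),\ y\notin A_{u,v},\ z\notin A_{v,u}]\le\theta^2$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:owners}
If $q_e(p)<1/64$, then $e$ is ownable.
\end{lemma}
\begin{proof}
Suppose that $e$ is not ownable. We first thin the event $\chi(u)=\chi(v)$ so that
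no value of $y$ or $z$ is responsible for much of it. To this end, we add to every
run one more independent coordinate $\xi$, which the algorithm does not see.

\begin{claim}\label{cl:flow}
For a suitable $\xi$, there is an event $F$ that implies $\chi(u)=\chi(v)$ and
satisfies $\Pr[F]=\theta^2$, as well as $\Pr[F\mid y]\le\theta$ and
$\Pr[F\mid z]\le\theta$ for all values of $y$ and $z$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:flow}]
Consider a flow network with a source, a sink, a vertex for every value $a$ of $y$,
and a vertex for every value $b$ of $z$. We only include values of positive
probability. The arc from the source to $a$ has capacity $\theta\Pr[y=a]$, and the
arc from $b$ to the sink has capacity $\theta\Pr[z=b]$. The arc from $a$ to $b$ has
capacity $\Pr[\chi(u)=\chi(v),\,y=a,\,z=b]$.

Given a cut, let $A$ be the set of values $a$ on the side of the sink, and let $B$
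be the set of values $b$ on the side of the source. The capacity of the cut is
\[
\theta\Pr[y\in A]+\theta\Pr[z\in B]+\Pr[\chi(u)=\chi(v),\ y\notin A,\ z\notin B].
\]
If this were at most $\theta^2$, then $A$ and $B$ would show that $e$ is ownable.
Hence the maximum flow exceeds $\theta^2$, and by scaling it down we get a flow of
value exactly $\theta^2$.

Let $\xi=(\xi_{ab})$ be a family of independent bits, where $\Pr[\xi_{ab}=1]$ is
the fraction of the capacity of arc $(a,b)$ that this flow uses, or $0$ if the
capacity is $0$. Let $F$ be the event that $\chi(u)=\chi(v)$ and $\xi_{yz}=1$. Then
$\Pr[F,\,y=a,\,z=b]$ equals the flow on $(a,b)$. The claimed bounds are the value
of the flow and the capacity constraints at the source and the sink.
\end{proof}

Now consider the split experiment conditioned on $e\subseteq K$, with a fresh $\xi$
in every cell. Let $N$ be the number of cells of $e$ in which $F$ occurs, and let
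$\E_*$ denote expectation conditioned on $F$ occurring in cell $(1,1)$. The $T^2$
cells are symmetric, and $T^2\Pr[F]=1$. Therefore
\begin{equation}\label{eq:sizebias}
q_e(p)\ \ge\ \Pr[N\ge1]\ =\ T^2\Pr[F]\cdot\E_*\Big[\frac1N\Big]
\ \ge\ 2^{-\E_*[\log N]},
\end{equation}
where the last step is Jensen's inequality. It remains to show
$\E_*[\log N]\le6$.

Let $\omega$ be the run in cell $(1,1)$, and from now on let $y$ and $z$ refer to
this run. Let $J$ be the set of coordinates that belong to the view of some node in
$K\setminus\{u,v\}$. A coordinate belongs to at most two views, so it lies in $J$
with probability at most $2\beta$. Moreover, $J$ is independent of $\omega$,
because the distribution of a cell does not depend on $K$.

By (S4), every other cell of $e$ agrees with $\omega$ on $J$. A cell $(1,j)$ also
has the same $y$, and a cell $(i,1)$ also has the same $z$. Given $K$ and $\omega$,
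all other coordinates of such a cell follow their original product distribution.
This gives
\begin{align*}
\E_*[N\mid K,\omega]
&\le1+T\Pr[F\mid y,J,\omega_J]+T\Pr[F\mid z,J,\omega_J]+T^2\Pr[F\mid J,\omega_J]\\
&\le1+\Lambda_u+\Lambda_v+\Lambda,
\end{align*}
where the second step uses Claim~\ref{cl:flow} and the notation
\[
\Lambda_u=\frac{\Pr[F\mid y,J,\omega_J]}{\Pr[F\mid y]},\qquad
\Lambda_v=\frac{\Pr[F\mid z,J,\omega_J]}{\Pr[F\mid z]},\qquad
\Lambda=\frac{\Pr[F\mid J,\omega_J]}{\Pr[F]}.
\]
By concavity of the logarithm,
\begin{equation}\label{eq:three}
\E_*[\log N]\le\E_*[\log(1+\Lambda_u)]+\E_*[\log(1+\Lambda_v)]+\E_*[\log(1+\Lambda)].
\end{equation}
Lemma~\ref{lem:shearer} bounds the last term by $1+2\beta\log T^2=2$. For the first
term, we fix $y$ and apply Lemma~\ref{lem:shearer} to the remaining coordinates.
Averaging over $y$ yields
\[
\E_*[\log(1+\Lambda_u)]
\le1+2\beta\,\E_*\Big[\log\frac1{\Pr[F\mid y]}\Big]
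\le1+2\beta\log\E_*\Big[\frac1{\Pr[F\mid y]}\Big].
\]
By Bayes' rule, $\E_*[1/\Pr[F\mid y]]\le1/\Pr[F]=T^2$. So the first term is at most
$2$, and by symmetry so is the second. Now \eqref{eq:sizebias} and
\eqref{eq:three} give $q_e(p)\ge2^{-6}$, which proves the lemma.
\end{proof}

\section{Coloring with Ownable Pairs}\label{sec:classes}

Ownership is decided by a single view, and this limits the size of a color class.

\subsection{Hardness of Coloring with Ownable Pairs}

\begin{lemma}\label{lem:classes}
Let $p$ be a profile. There is no set $U\subseteq V$ with $|U|\ge3k/4$ such that
every pair $e\subseteq U$ is ownable or has $p_e=1/2$.
\end{lemma}
\begin{proof}
Suppose that $U$ is such a set. Call a pair $e\subseteq U$ \emph{heavy} if
$p_e=1/2$, and \emph{light} otherwise. For each light pair, fix two sets as in
Definition~\ref{def:ownable}.

Consider a run for $p$. For a light pair $e=\{u,v\}$, we say that $u$ \emph{owns}
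$e$, and draw an arc $u\to v$, if $x_e=0$ and the rest of the view of $u$ lies in
$A_{u,v}$. This event is determined by the view of $u$ and has probability at most
$\theta$. The pair is \emph{unowned} if $x_e=0$ and $\chi(u)=\chi(v)$, but it
carries no arc. This has probability at most $\theta^2$. A node of $U$ is
\emph{modest} if it has at most $40\theta k$ outgoing arcs.

\begin{claim}\label{cl:events}
With positive probability, all of the following hold.
\begin{enumerate}
\item[(a)] The coloring $\chi$ is proper.
\item[(b)] At most $5\theta^2k^2$ pairs are unowned.
\item[(c)] At least $k/2$ nodes are modest.
\item[(d)] Every independent set $S\subseteq U$ contains at most $2|S|\log k$ heavy
pairs.
\item[(e)] For every modest $u$ and every $v\ne u$, at most $200\theta^2k+3\log k$
nodes $w$ satisfy $u\to w\to v$.
\end{enumerate}
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:events}]
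Property (a) fails with probability at most $1/200$ by Lemma~\ref{lem:error}. The
expected number of unowned pairs is at most $\theta^2k^2/2$, so (b) fails with
probability at most $1/10$ by Markov's inequality. Likewise, a node of $U$ fails to
be modest with probability at most $1/40$. Hence more than $k/4$ nodes fail with
probability at most $1/10$, which takes care of (c).

A set of $s$ nodes with more than $2s\log k$ heavy pairs is independent with
probability at most $k^{-2s}$. There are at most $k^s$ sets of size $s$, so (d)
fails with probability at most $\sum_{s\ge1}k^{-s}\le2/k$.

For (e), fix $u\ne v$ and condition on a view of $u$ that makes $u$ modest. This
determines the set $Z$ of nodes $w\ne v$ with $u\to w$, and $|Z|\le40\theta k$. For
$w\in Z$, let $I_w$ be the indicator of $w\to v$, which is a function of the view
of $w$. The only coordinate of this view that we have conditioned on is
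$x_{\{u,w\}}$. Its value is $0$, which has prior probability at least $1/2$. Hence
$I_w=1$ has conditional probability at most $2\theta$.

The remaining coordinates are still independent, and each of them belongs to at
most two views. By Lemma~\ref{lem:finner},
\[
\E\Big[\prod_{w\in Z}2^{I_w}\Big]\le\prod_{w\in Z}\E\big[4^{I_w}\big]^{1/2}
\le(1+6\theta)^{|Z|/2}\le2^{5\theta|Z|}\le2^{200\theta^2k}.
\]
So $\sum_wI_w$ exceeds $200\theta^2k+3\log k$ with probability at most $k^{-3}$. A
union bound over $(u,v)$ shows that (e) fails with probability at most $1/k$. The
five failure probabilities add up to less than $1$.
\end{proof}

Fix a run as in Claim~\ref{cl:events} and partition the modest nodes by color. Call
a class \emph{large} if it has at least $k/(4c)$ nodes. The other classes contain
at most $k/4$ nodes in total. By (c), the large classes thus contain at least $k/4$
nodes, and the squares of their sizes add up to at least $k^2/(16c)$. Since
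\[
5\theta^2k^2\le\frac{5k^2}{16384\,c}<\frac1{200}\cdot\frac{k^2}{16c},
\]
(b) implies that some large class $S$, of size $s$, contains at most $s^2/200$
unowned pairs. From $s\ge k/(4c)$ and \eqref{eq:params} we get
\begin{equation}\label{eq:s}
s\ge4096\,\theta^2k\ge4096\log T\ge1365\log k.
\end{equation}
The set $S$ is independent by (a). By (d) and \eqref{eq:s}, it contains at most
$s^2/200$ heavy pairs. So all but at most $s^2/100$ pairs in $S$ carry an arc.

It follows that at least $\binom s3-s^3/100\ge s^3/10$ triples in $S$ have an arc
on each of their three pairs. Every tournament on three vertices has a Hamiltonian
path, so each such triple contains a path $u\to w\to v$ with $u\ne v$. By
averaging, some $u,v\in S$ are joined by at least $s/10$ of these paths. But $u$ is
modest, so by (e) and \eqref{eq:s} their number is at most
\[
200\theta^2k+3\log k\le\frac{200}{4096}s+\frac3{1365}s<\frac s{10}.
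\]
This contradiction proves the lemma.
\end{proof}

\subsection{A Matching Algorithm}

The proof indicates what an optimal algorithm should look like. Every node picks
one of about $\Delta/L$ publicly known partitions of the IDs and reports all its
neighbors in its own part. It thereby owns about an $L/\Delta$ fraction of its
pairs. Nodes that pick the same partition and lie in the same part can then be
colored together, and there are about $(\Delta/L)^2$ such groups.
Appendix~\ref{app:algo} turns this into a proof of Theorem~\ref{thm:algo}.

\section{Simulation}\label{sec:simulation}

We now show that an observer can find out which pairs are detected while learning
little about the inner bits. Fix a profile $p$ and consider the split experiment.

\subsubsection*{The Nodes' Simulation:}
Every node $w\in K$ knows its inner bits and its $T$ roles. For each role, it
computes the sketch that it would send in that role. It passes all $T$ sketches to
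the observer. In the language of~\cite{RT25}, it names the block of its inner bits
in the common refinement of $T$ partitions. Let $M$ be the collection of these
sketches, which has $|K|\,TL$ bits.

\subsubsection*{The Observer's Simulation:}
The observer is given $M$, the set $K$, and the collection $R$ of everything
sampled in (S3) and (S4). It is not given the inner bits. In any cell, the view of
a node outside $K$ contains no inner bit, so the observer can compute the sketch of
that node. The sketch of a node in $K$ depends only on the inner bits and on its
own role, so it is part of $M$. The observer can therefore run the referee in every
cell and determine the detected pairs.

\subsection{Correctness and Complexity Bounds of the Simulation}

\begin{lemma}\label{lem:info}
For every profile $p$, we have
$\ \sum_ep_e\big(q_e(p)-q'_e(p)\big)^2\le8\,kLT\log T$.
\end{lemma}
\begin{proof}
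For $e\subseteq K$, let $D_e$ be the indicator that $e$ is detected. Condition on a
value of $K$. The inner bits are independent of each other and of $R$, and $D_e$ is
a function of $(M,R)$. By data processing and the superadditivity of mutual
information for independent variables,
\[
\sum_{e\subseteq K}I(x_e;D_e)\le\sum_{e\subseteq K}I(x_e;M\mid R)
\le I\big((x_e)_{e\subseteq K};M\ \big|\ R\big)\le|K|\,TL.
\]
We now average over $K$. A pair lies in $K$ with probability $\beta^2$, and
$\E|K|=\beta k$. Given $e\subseteq K$, the bit $x_e$ is independent of $K$, so
dropping the conditioning on the value of $K$ does not increase its mutual
information with $D_e$. Hence
\begin{equation}\label{eq:info}
\sum_eI(x_e;D_e\mid e\subseteq K)\le\frac{kTL}\beta=4\,kLT\log T.
\end{equation}

Fix $e$ with $p_e>0$, and write $q=q_e(p)$ and $q'=q'_e(p)$. Given $e\subseteq K$,
the bit $D_e$ has mean $\bar q=(1-p_e)q+p_eq'$, and it has mean $q'$ if in addition
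$x_e=1$. Pinsker's inequality and $p_e\le1/2$ give
\[
I(x_e;D_e\mid e\subseteq K)
\ge p_e\,D_{\mathrm{KL}}\big(\mathrm{Ber}(q')\,\|\,\mathrm{Ber}(\bar q)\big)
\ge2p_e(q'-\bar q)^2\ge\tfrac12\,p_e(q-q')^2 .
\]
Together with \eqref{eq:info}, this proves the lemma.
\end{proof}

\begin{corollary}\label{cor:full}
For the profile of Lemma~\ref{lem:fixed}, at most $k/4$ nodes are full.
\end{corollary}
\begin{proof}
By (F1) and \eqref{eq:sound}, every pair with $p_e>0$ has
$q_e(p)-q'_e(p)\ge1/200$. Lemma~\ref{lem:info} thus gives
$\sum_ep_e\le320000\,kLT\log T$. The number of full nodes is at most
$2\sum_ep_e/(\Delta/6)$, which is at most $k/4$ by (A2).
\end{proof}

\section{Combining the Pieces}\label{sec:combining}

\begin{lemma}\label{lem:contra}
No private-coin algorithm on $k$ nodes satisfies both (A1) and (A2).
\end{lemma}
\begin{proof}
Take the profile $p$ of Lemma~\ref{lem:fixed}, and let $U$ be the set of nodes that
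are not full. By Corollary~\ref{cor:full}, $|U|\ge3k/4$. By (F2), every pair
$e\subseteq U$ has $p_e=1/2$ or $q_e(p)\le1/100$. In the second case it is ownable
by Lemma~\ref{lem:owners}. This contradicts Lemma~\ref{lem:classes}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $c\le n$. Define $T$ and $k$ by \eqref{eq:params}. Then
$T=\Theta(\sqrt c)$ and $k=O(c\log n)$.

First let the error be at most $1/n$. If $n<400k$, then $c=\Omega(n/\log n)$ and we
are done. Otherwise, we restrict the algorithm to graphs in which all nodes outside
$[k]$ are isolated, and we let the referee simulate these nodes. This is an
algorithm on $k$ nodes that satisfies (A1). By Lemma~\ref{lem:contra}, it violates
(A2), so $T\log T=\Omega(\Delta/L)$. Either $T\ge\Delta$ or $\log T\le\log\Delta$,
and in both cases $T=\Omega(\Delta/(L\log\Delta))$. Squaring gives the theorem.

Now let the error be at most $1/3$. We reduce it by using disjoint copies, as
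in~\cite{NY19}. Put $g=400T^2$. If $n<gk$, then $c=\Omega(\sqrt{n/\log n})$.
Otherwise, choose $g$ disjoint groups of $k$ nodes. We claim that for some group,
the sketches of its nodes admit a randomized referee with error at most $1/g$ on
every graph of maximum degree at most $\Delta$ on that group. This gives (A1), and
we conclude as before.

Suppose that the claim is false. By the minimax theorem, each group then has a
distribution over such graphs on which every referee succeeds with probability less
than $1-1/g$. Sample the $g$ graphs independently and leave the other nodes
isolated. As the coins are private, the groups are independent, and they remain so
when we condition on all sketches. The best probability of coloring all groups
properly is therefore the product of the best probabilities for the single groups.
This is less than $(1-1/g)^g<2/3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:delta}]
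Let $c=O(\Delta)$. If $C$ is large enough and $n\ge C\Delta\log\Delta$, then the
second term of the minimum in Theorem~\ref{thm:main} is too large to be the one
that applies. Hence $\Delta=\Omega(\Delta^2/(L\log\Delta)^2)$, which means
$L=\Omega(\sqrt\Delta/\log\Delta)$.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:conclusion}

Shared randomness is necessary for coloring with $\Delta^{2-\Omega(1)}$ colors from
polylogarithmic sketches when $\Delta=n^{\Omega(1)}$ and $n\ge\Delta^2$. For private
coins, we have determined the trade-off between colors and sketch length up to
polylogarithmic factors. Our lower bound does not distinguish private coins from no
coins, whereas the two algorithms of Theorem~\ref{thm:algo} differ by a factor of
about $L$.

\begin{problem}
Do deterministic algorithms need $\tilde\Omega(\Delta^2/L)$ colors for large $n$? In
particular, does deterministic $(\Delta+1)$-coloring need sketches of
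$\tilde\Omega(\Delta)$ bits?
\end{problem}

With sketches of $\tilde O(\sqrt\Delta)$ bits, our private-coin algorithm uses
$(1+\eps)\Delta$ colors. It gives separate palettes to separate groups of nodes, and
so it does not reach $\Delta+1$.

\begin{problem}
Is there a private-coin algorithm for $(\Delta+1)$-coloring with sketches of
$\tilde O(\sqrt\Delta)$ bits?
\end{problem}

\appendix
\section*{Appendix}

\section{Proof of Lemma~\ref{lem:shearer}}\label{app:shearer}

Let $\mu=\prod_i\mu_i$ be the distribution of $\omega$, and let $\nu$ be $\mu$
conditioned on $F$. Conditioning on $F$ does not change the distribution of $J$. By
Bayes' rule, $\Lambda=\nu_J(\omega_J)/\mu_J(\omega_J)$, where $\nu_J$ and $\mu_J$
are the marginals on $J$. Write
\[
\log(1+\Lambda)=\log\Lambda+\log(1+1/\Lambda).
\]
For every $J$, the mean of $1/\Lambda$ under $\nu$ is the $\mu_J$-measure of the
support of $\nu_J$, which is at most $1$. By concavity, the second summand has
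conditional mean at most $1$.

For fixed $J$, the first summand has conditional mean
$D_{\mathrm{KL}}(\nu_J\|\mu_J)$. Order the coordinates, and let $d_i\ge0$ be the
mean under $\nu$ of the divergence of $\nu(\omega_i\mid\omega_{<i})$ from $\mu_i$.
By the chain rule, $\sum_id_i=D_{\mathrm{KL}}(\nu\|\mu)=\log(1/\Pr[F])$. The chain
rule for $D_{\mathrm{KL}}(\nu_J\|\mu_J)$ has one term for each $i\in J$, in which we
condition only on the earlier coordinates that lie in $J$. By convexity of the
divergence, this term is at most $d_i$. Hence
\[
\E_J\big[D_{\mathrm{KL}}(\nu_J\|\mu_J)\big]\le\sum_i\Pr[i\in J]\,d_i
\le\alpha\log\fr1{\Pr[F]}. \qquad\square
\]

\section{Proof of Theorem~\ref{thm:algo}}\label{app:algo}

The algorithm is a variant of the cover-free constructions of Linial~\cite{Lin92}
and of their defective version due to Kuhn~\cite{Kuh09}. Assume $\eps\le1/2$.
Hidden constants may depend on $\eps$. We obtain $(1+O(\eps))\Delta$ as the leading
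term in (a), which suffices after rescaling $\eps$.

For a sufficiently large constant $C'$, let
\[
h=\Big\lceil\frac{C'\Delta\log n}L\Big\rceil,\qquad
d=\Big\lceil\frac{(1+\eps)\Delta}h\Big\rceil,\qquad
m=\Big\lceil\frac{25\,h\ln n}{\eps^3}\Big\rceil .
\]
Since $L\le\Delta\log n$, we have $h=\Theta(\Delta\log n/L)$. If $C$ is large
compared to $C'$, then $\Delta/h\ge12/\eps^3$, and an index in $[m]$ together with
a list of at most $d$ IDs fits into $L$ bits.

Consider functions $\phi_1,\dots,\phi_m:[n]\to[h]$. Call an index $j$ \emph{good}
for a node $v$ and a set $Q\subseteq[n]\setminus\{v\}$ if at most $d$ nodes $u\in Q$
satisfy $\phi_j(u)=\phi_j(v)$.

\begin{claim}\label{cl:hash}
The functions can be chosen such that, for every $v$ and every $Q$ with
$|Q|\le\Delta$, at least $(1-\eps)m$ indices are good.
\end{claim}
\begin{proof}
Choose the functions uniformly and independently. For fixed $v$, $Q$, and $j$, the
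number of nodes in question is binomial with mean at most $d/(1+\eps)$. So $j$ is
not good with probability at most $e^{-\eps^2d/6}$. The probability that at least
$\eps m$ indices are not good is at most
\[
2^me^{-\eps^3dm/6}\le e^{-\eps^3dm/12}\le e^{-25\Delta\ln n/12}<n^{-(\Delta+1)},
\]
where we used $d\ge12/\eps^3$ and $dh\ge\Delta$. There are at most $n^{\Delta+1}$
choices of $(v,Q)$.
\end{proof}

Fix such functions. Node $v$ selects an index $j_v$ that is good for its
neighborhood. It sends $j_v$ and the list of its neighbors $u$ with
$\phi_{j_v}(u)=\phi_{j_v}(v)$. The referee sorts the nodes into at most $mh$ groups
according to the pair $(j_v,\phi_{j_v}(v))$. An edge inside a group is listed by
both of its endpoints, so the referee knows the subgraph that each group induces.
It colors each group greedily from a separate palette, which gives a proper
coloring.

For (b), each node selects its smallest good index. Each group has maximum degree
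at most $d$. The number of colors is at most
$mh(d+1)=O(h\Delta\log n)=O(\Delta^2\log^2n/L)$.

For (a), each node selects a good index uniformly at random. Fix $v$ and $j_v$.
Each of the at most $d$ neighbors listed by $v$ selects the same index
independently, with probability at most $1/((1-\eps)m)$. So the degree $X$ of $v$
in its group satisfies $\E[(1+\eps)^X]\le e^{\eps\lambda}$, where
$\lambda=d/((1-\eps)m)$. Since $\ln(1+\eps)\ge\eps/(1+\eps)$, Markov's inequality
gives
\[
\Pr\big[X\ge(1+\eps)(\lambda+2\eps^{-1}\ln n)\big]\le n^{-2}.
\]
With probability at least $1-1/n$, this happens for no node. In that case the
number of colors is at most
\[
mh\big((1+\eps)\lambda+O(\log n)\big)
=\frac{1+\eps}{1-\eps}\,hd+O(h^2\log^2n)
=(1+O(\eps))\Delta+O\Big(\frac{\Delta^2\log^4n}{L^2}\Big).
\]
If more colors would be needed, the referee outputs an arbitrary map. \hfill$\square$

\end{document}
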